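# Boundary traces of reflected diffusions without the boundary Harnack principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Chen proved that the trace of a symmetric reflected diffusion on the boundary of a uniform domain has energy comparable to a Besov energy. They also gave two-sided bounds for its jump and killing measures in terms of harmonic measure. We give short proofs of both theorems under the original hypotheses. The bounds on the jump measure come from two elementary energy identities. No boundary Harnack principle, Green function or Naïm kernel is used.

## 1. Setting and results

The setting is that of [CC]. Let $(D,d)$ be a locally compact separable metric space with completion $X$. Put $\Gamma=X\setminus D$, $\delta(x)=d(x,\Gamma)$ and $\Delta=\operatorname{diam}\Gamma$. Balls are taken in $X$, radii are finite, and $\bar B$ denotes a closed ball.

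We assume that $D$ is *$A$-uniform*: any $x,y\in D$ are joined by a curve in $D$ of diameter at most $Ad(x,y)$ on which $\delta(z)\ge A^{-1}\min\{d(x,z),d(y,z)\}$. Let $m$ be a doubling Radon measure on $X$ with $m(\Gamma)=0$. Closed balls are then compact.

Take a transient, irreducible, strongly local regular Dirichlet form on $L^2(D,m)$. Let $\mathcal F_{\rm loc}(D)$ be its local space and $\mu_f$ its energy measures, normalized so that total mass equals energy. The *reflected form* is
$$\mathcal F=\{f\in\mathcal F_{\rm loc}(D)\cap L^2(m):\mu_f(D)<\infty\},\qquad \mathcal E(f)=\mathcal E(f,f)=\mu_f(D).$$
It is assumed to be regular on $X$, with $\Gamma$ non-polar. It is strongly local and irreducible. Elements of its extended space $\mathcal F_e$ are taken quasi-continuous.

Let $Y$ be the associated diffusion, and put
$$T_F=\inf\{t\ge0:Y_t\in F\},\qquad \tau_U=T_{X\setminus U},\qquad H_Fg(x)=\mathbb E_x[g(Y_{T_F});T_F<\infty].$$
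Write $H=H_\Gamma$. Harmonic measure is defined by $\omega_x(g)=\int g\,d\omega_x=Hg(x)$.

The *trace form* on $\check{\mathcal F}_e=\mathcal F_e|_\Gamma$ is $\check{\mathcal E}(u)=\mathcal E(Hu)$, the least energy of an extension of $u$. Its jump measure $J$ and killing measure $\kappa$ are defined by the general decomposition [CF, Theorems 5.5.9 and 5.6.2]
$$\check{\mathcal E}(u,v)=\tfrac12\iint (u(\xi)-u(\eta))(v(\xi)-v(\eta))\,J(d\xi,d\eta)+\int uv\,d\kappa. \tag{1}$$
If $\Gamma$ is a point, then $\check{\mathcal E}(u)=\check{\mathcal E}(1)u^2$ and there is nothing to estimate. So we assume $\Delta>0$.

Let $\Psi$ be an increasing homeomorphism of $(0,\infty)$ with $(R/r)^{\beta_1}\lesssim\Psi(R)/\Psi(r)\lesssim(R/r)^{\beta_2}$ for $r<R$, where $\beta_1>0$. For a Radon measure $\sigma$ with support $\Gamma$, put
$$Q(x,r)=\frac{m(B(x,r))}{\Psi(r)},\qquad \Theta_\sigma(\xi,r)=\frac{\sigma(B(\xi,r))}{Q(\xi,r)},$$
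$$k_\sigma(\xi,\eta)=\frac1{\sigma(B(\xi,d(\xi,\eta)))\,\Theta_\sigma(\xi,d(\xi,\eta))},\qquad [u]^2=\iint_{\xi\ne\eta}(u(\xi)-u(\eta))^2k_\sigma\,d\sigma\,d\sigma.$$
Call $\sigma$ *admissible* if it is doubling and, for some $\beta>0$,
$$\Theta_\sigma(\xi,r)\lesssim (r/R)^\beta\,\Theta_\sigma(\xi,R)\qquad(\xi\in\Gamma,\ 0<r<R\le\Delta). \tag{LS}$$

Let $\mathcal C=\mathcal F\cap C_c(X)$. A *cutoff* for $B\subset B'$ is a function $\phi\in\mathcal C$ with $0\le\phi\le1$, equal to $1$ on $B$ and supported in $B'$. Put
$$\operatorname{Cap}(E,U)=\inf\{\mathcal E(f):f\in\mathcal F_e,\ f\ge1\text{ q.e. on }E,\ f=0\text{ q.e. off }U\}.$$
The next two conditions are required, for some $b\ge2$, only when $br<\delta(x)$.

- **(PI)** $\inf_t\int_{B(x,r)}(f-t)^2dm\lesssim\Psi(r)\,\mu_f(B(x,br))$ for $f\in\mathcal F$.
- **(Cap)** There is a cutoff for $B(x,r)\subset B(x,br)$ of energy $\lesssim Q(x,r)$.

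By regularity, asking for a continuous cutoff in (Cap) only changes $b$.

**Theorem A** ([CC, Theorems 3.4, 3.7, 3.16 and Proposition 3.15]). *Assume (PI), and let $\sigma$ be admissible.*

*(i) The measure $\sigma$ charges no polar set, and $[u]^2\lesssim\check{\mathcal E}(u)$ on $\check{\mathcal F}_e$. With $a=1/(12A)$,*
$$\int_\Gamma\frac{f^2\,d\sigma}{\Theta_\sigma(\cdot,r)}\lesssim\mathcal E(f)+\frac1{\Psi(r)}\int_{\{\delta\ge ar\}}f^2dm\qquad(f\in\mathcal F,\ r\le\Delta). \tag{2}$$

*(ii) Assume also (Cap). Then $\Gamma$ is a quasi-support of $\sigma$, and $\{u\in C_c(\Gamma):[u]<\infty\}$ is a core of $(\check{\mathcal E},\check{\mathcal F}_e\cap L^2(\sigma))$. For $u\in\check{\mathcal F}_e$,*
$$\check{\mathcal E}(u)\asymp\begin{cases}[u]^2+\|u\|^2_{L^2(\sigma)}&\text{if }\Delta<\infty\text{ and }\mathcal E\text{ is transient},\\ [u]^2&\text{otherwise.}\end{cases}$$

Condition **HK($\Psi$)** says that $Y$ has a transition density satisfying
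$$\frac{c\,\mathbf 1_{\{d(x,y)\le\Psi^{-1}(t)\}}}{m(B(x,\Psi^{-1}(t)))}\le p_t(x,y)\le\frac{C\exp(-ct\,\Phi(c\,d(x,y)/t))}{m(B(x,\Psi^{-1}(t)))},\qquad \Phi(s)=\sup_{r>0}\Big(\frac sr-\frac1{\Psi(r)}\Big).$$

As in [CC], and following [KT], a *renormalized harmonic measure* $\omega$ is defined as follows.

- If $\Delta<\infty$, then $\omega=\omega_o$ for a point $o$ with $\delta(o)\ge\Delta/(8A)$.
- If $\Delta=\infty$, then $\omega$ is a vague limit of $\omega_x/\omega_x(B_0)$ along a sequence $x\to\infty$ in $D$, where $B_0$ is a fixed ball centred on $\Gamma$.

**Theorem B** ([CC, Theorem 7.1 and Theorem 6.1(i)–(iii)]). *Assume HK($\Psi$). The following are equivalent.*

*(a) An admissible measure exists.*

*(b) For some $c_0>0$, $\operatorname{Cap}(\Gamma\cap B(\xi,r),B(\xi,2r))\ge c_0Q(\xi,r)$ for all $\xi\in\Gamma$ and $r<c_0\Delta$.*

*(c) Renormalized harmonic measures exist and are admissible.*

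*If these hold, then for every renormalized harmonic measure $\omega$,*
$$J(d\xi,d\eta)\asymp k_\omega(\xi,\eta)\,\omega(d\xi)\,\omega(d\eta).$$
*Moreover $\kappa\asymp\check{\mathcal E}(1)\,\omega/\omega(\Gamma)$ if $\Delta<\infty$ and $\mathcal E$ is transient, and $\kappa=0$ otherwise. The constants depend only on those in the hypotheses.*

In (b), [CC] writes the range as $r<\Delta/3$. A smaller constant is needed for (a)$\Rightarrow$(b): at the centre of a half-disc, $B(\xi,2r)=X$ once $r>\Delta/4$, and the capacity is then zero.

### Earlier proofs

I know of two proofs of the jump estimate. Both rest on the scale-invariant boundary Harnack principle (BHP) for uniform domains [Ch].

- Cao and Chen use BHP to compare harmonic measures, to prove (LS) through Green function estimates, and again to estimate $J$ and $\kappa$ [CC, §§4–7].
- Kajino and Murugan [KM], independently and in a slightly more restrictive setting, extend the Naïm kernel continuously to the boundary and prove the Doob–Naïm formula. Their method also identifies $J$ exactly, which ours does not.

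Direct proofs of BHP are available [DS, Ha], but they replace only that one input.

Theorem A is due to Cao and Chen, with predecessors in [JW, GS].

### What is new

The main new step is Lemma 2. If $u,v$ are harmonic extensions of nonnegative data with disjoint supports, and $\phi$ is a cutoff separating the supports, then
$$-\mathcal E(u,v)=\mathcal E(u\wedge v)\le4\|u\|_{L^2(\mu_\phi)}\|v\|_{L^2(\mu_\phi)}.$$
The equality bounds $J$ below by a capacity. The inequality bounds $J$ above using only the sizes of $u$ and $v$, so their ratios near $\Gamma$ never have to be controlled. The same lemma gives the comparison of harmonic measures, from which doubling and (LS) follow. The killing measure is handled by sweeping an equilibrium measure onto $\Gamma$.

For Theorem A we keep the classical tools, chains of balls and a Whitney extension. We prove the energy comparison first and read off the quasi-support from it. This removes the long Whitney chains, the $L^2$ extension estimate and the two contradiction arguments in [CC, §3].

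No result of [CC] or [KM] is used. We do not reprove the separate doubling criterion [CC, Theorem 4.2], the ambient-space reformulation of (b), or the heat kernel application in [CC, §8]. None of them is needed for the theorems above.

## 2. Standard tools

We use these general facts from [FOT, Chapters 1–4] and [CF, §3.4].

**(D1)** Each $f\in\mathcal F_e$ is a q.e. limit of functions $f_n\in\mathcal C$ with $\mathcal E(f-f_n)\to0$. Also $\mathcal E(f\vee g)\le\mathcal E(f)+\mathcal E(g)$, and $\mathcal E(f^+,f^-)=0$ by strong locality.

**(D2)** For $F$ closed and $g\in\mathcal F_e$, the function $H_Fg$ lies in $\mathcal F_e$. It is $\mathcal E$-orthogonal to every element of $\mathcal F_e$ that vanishes q.e. on $F$.

**(D3)** Let $K$ be a compact subset of an open set $U$. Suppose that $X\setminus U$ is non-polar or that $\mathcal E$ is transient. The *equilibrium potential* $e=\mathbb P_\cdot(T_K<\tau_U)$ lies in $\mathcal F_e$. There is an *equilibrium measure* $\nu$ on $K$ with $\nu(K)=\mathcal E(e)=\operatorname{Cap}(K,U)$, and $\mathcal E(e,w)=\int w\,d\nu$ for all $w\in\mathcal F_e$ vanishing q.e. off $U$.

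**(D4)** For bounded $u,v\in\mathcal F_e$, and $\phi\in\mathcal C$ or $1-\phi\in\mathcal C$, the Leibniz rule gives
$$\mathcal E(\phi u,\phi v)=\int uv\,d\mu_\phi+\tfrac12\mathcal E(u,\phi^2v)+\tfrac12\mathcal E(v,\phi^2u).$$

Under HK($\Psi$), the diffusion can be started from every point. We use only the following well-known consequences, valid for some $b\ge2$ ([BGK, Theorem 3.1], [GHL, Theorem 1.2]). They concern balls of $X$ and use no property of $\Gamma$.

**(H1)** (PI) holds. For each fixed $\lambda>1$ there are cutoffs for $B(x,r)\subset B(x,\lambda r)$ of energy $\lesssim Q(x,r)$. (To change $\lambda$, take the maximum of cutoffs over a cover by smaller balls.)

**(H2)** For $F$ closed and $g\ge0$ bounded Borel, $u=H_Fg$ is continuous off $F$. If $B(x,br)\cap F=\emptyset$, then $\sup_{B(x,r)}u\lesssim\inf_{B(x,r)}u$.

**(H3)** For compact $K\subset B(x,r)$, we have $\mathbb P_x(T_K<\tau_{B(x,br)})\gtrsim m(K)/m(B(x,r))$. This is the near-diagonal lower bound for the killed heat kernel, integrated over $K$.

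### Geometry

For $x\in X$ and $r\le\Delta$, choose $y,z\in D$ with $d(x,y)<r/6$ and $d(y,z)>r/3$. On a uniform curve from $y$ to $z$, choose a point $x_r$ at distance $r/6$ from $y$. Then $\delta(x_r)\ge2ar$, so
$$K(x,r):=\bar B(x_r,ar)\subset B(x,r/2)\cap\{\delta\ge ar\},\qquad m(K(x,r))\asymp m(B(x,r)).$$
For $M\ge1$, put $W_M(x,r)=B(x,Mr)\cap\{\delta>r/M\}$.

**Lemma 1 (chaining).** *Let $W=W_M(x,r)$ and $W'=W_{4AM}(x,r)$. The following hold with constants depending on $M$.*

*(i) Under (PI), $\inf_t\int_W(f-t)^2dm\lesssim\Psi(r)\mu_f(W')$ for $f\in\mathcal F_e$.*

*(ii) For $u=H_Fg$ as in (H2), if $F\cap W'=\emptyset$ then $\sup_Wu\lesssim\inf_Wu$.*

*Proof.* Let $G\supset W$ be the union of the uniform curves joining pairs of points of $W$. It is connected and lies in $B(x,3AMr)$. A point of such a curve at distance $t$ from the nearer endpoint has $\delta\ge\max\{t/A,\,r/M-t\}\ge r/(2AM)$.

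Let $s=r/(12AMb)$, and take a maximal $s$-separated set $\{w_i\}\subset G$. It has boundedly many points, and $B(w_i,3bs)\subset W'$. Since $G$ is connected, any two of the $w_i$ are linked by a chain with steps shorter than $2s$. Consecutive balls $B(w_i,3s)$ in a chain overlap in measure $\asymp m(B(x,r))$. Apply (PI) or (H2) in each ball. Here (PI) extends to $\mathcal F_e$ by (D1) and Fatou's lemma. ∎

## 3. Proof of Theorem A

Write $\Theta=\Theta_\sigma$ and $k=k_\sigma$. By doubling, $k(\xi,\eta)\asymp k(\eta,\xi)$. Also, for fixed $C$ and all $z\in X$,
$$\int_{\Gamma\cap B(z,Cr)}\frac{\sigma(d\xi)}{\sigma(B(\xi,r))}\lesssim1. \tag{3}$$

### Restriction

Fix $r_0\le\Delta$, and let $r,\rho$ range over the numbers $2^jr_0\le\Delta$, $j\in\mathbb Z$. For $f\in\mathcal C$, let $f_{\xi,r}$ be the $m$-mean of $f$ on $K(\xi,r)$, and put
$$\alpha(\xi,r)=\Big(\frac{\mu_f(W_{100A^2}(\xi,r))}{Q(\xi,r)}\Big)^{1/2},\qquad S(\xi,\rho)=\sum_{r\le\rho}\alpha(\xi,r).$$

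Let $\xi,\eta\in\Gamma$ with $d(\xi,\eta)\le r$. The sets $K(\xi,r)$, $K(\xi,r/2)$ and $K(\eta,r)$ lie in $W_{25A}(\xi,r)$. By Lemma 1(i), the means of $f$ on them differ by $\lesssim\alpha(\xi,r)$. Since $f$ is continuous, telescoping gives
$$|f(\xi)-f_{\xi,\rho}|\lesssim S(\xi,\rho),\qquad |f(\xi)-f(\eta)|\lesssim S(\xi,\rho)+S(\eta,\rho)\quad\text{if }d(\xi,\eta)\le\rho. \tag{4}$$

By (LS),
$$\frac{S(\xi,\rho)}{\Theta(\xi,\rho)^{1/2}}\lesssim\sum_{r\le\rho}\Big(\frac r\rho\Big)^{\beta/2}\frac{\alpha(\xi,r)}{\Theta(\xi,r)^{1/2}}.$$
Convolution with a summable sequence is bounded on $\ell^2$. Hence
$$\int\sum_\rho\frac{S(\xi,\rho)^2}{\Theta(\xi,\rho)}\,\sigma(d\xi)\lesssim\sum_r\int\frac{\mu_f(W_{100A^2}(\xi,r))}{\sigma(B(\xi,r))}\,\sigma(d\xi)\lesssim\mathcal E(f). \tag{5}$$
The last step uses Fubini's theorem, (3), and the fact that $z\in W_{100A^2}(\xi,r)$ forces $r\asymp\delta(z)$.

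The integral of $k(\xi,\cdot)$ over the shell $\{\rho/2<d(\xi,\cdot)\le\rho\}$ is $\lesssim1/\Theta(\xi,\rho)$. These shells cover $\Gamma\setminus\{\xi\}$, provided we take $r_0=\Delta$ when $\Delta<\infty$. So (4) and (5) give $[f]^2\lesssim\mathcal E(f)$.

For any $r_0$, (4) also gives
$$f(\xi)^2\lesssim S(\xi,r_0)^2+\frac1{m(B(\xi,r_0))}\int_{B(\xi,r_0)\cap\{\delta\ge ar_0\}}f^2dm.$$
Divide by $\Theta(\xi,r_0)$ and integrate. By (3) and (5), this proves (2) for $f\in\mathcal C$.

If $E\subset\Gamma$ is compact and polar, there are $f_n\in\mathcal C$ with $f_n\ge1$ on $E$ and $\mathcal E(f_n)+\|f_n\|_{L^2(m)}^2\to0$ [FOT, Lemma 2.2.7]. Then (2) gives $\sigma(E)=0$. By inner regularity, $\sigma$ charges no polar set. Now (D1) and Fatou's lemma extend the bound on $[f]$ to $\mathcal F_e$, and (2) extends to $\mathcal F$ in the same way. Taking $f=Hu$ proves (i).

### Extension

Take a maximal disjoint family of balls $B(z_i,\delta_i/(6b))$, where $z_i\in D$ and $\delta_i=\delta(z_i)$. Since $\delta$ is 1-Lipschitz, the balls $B(z_i,\delta_i/(2b))$ cover $D$.

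Put $B_i=B(z_i,\delta_i/2)$, and write $j\sim i$ if $B_j$ meets $B_i$. In that case $\delta_i/3<\delta_j<3\delta_i$. By doubling, each $i$ has boundedly many such neighbours.

Let $\phi_i$ be the cutoff for $B(z_i,\delta_i/(2b))\subset B_i$ given by (Cap). Put
$$\psi_i=\max_{j\le i}\phi_j-\max_{j<i}\phi_j=\Big(\phi_i-\max_{j<i,\ j\sim i}\phi_j\Big)^+,$$
where an empty maximum is $0$. Then $0\le\psi_i\le\phi_i$ and $\sum_i\psi_i=1$ on $D$. By (D1), $\mathcal E(\psi_i)\lesssim Q(z_i,\delta_i)$.

Let $\Gamma_i=\Gamma\cap B(z_i,2\delta_i)$ and $\Gamma_i^*=\Gamma\cap B(z_i,8\delta_i)$. If $j\sim i$, then $\Gamma_j\subset\Gamma_i^*$ and $\sigma(\Gamma_j)\asymp\sigma(\Gamma_i^*)$. If $\delta_i>\Delta$, then $\Gamma_i=\Gamma$.

Write $\bar u$ for the $\sigma$-mean of $u$ if $\Delta<\infty$, and set $\bar u=0$ if $\Delta=\infty$. Let $u\in C_c(\Gamma)$ have $[u]<\infty$ and $\bar u=0$. Let $u_i$ be its $\sigma$-mean on $\Gamma_i$, and define
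$$g=\sum_iu_i\psi_i\ \text{ on }D,\qquad g=u\ \text{ on }\Gamma.$$
For $x\in D$, the value $g(x)$ is an average of values of $u$ in $B(x,5\delta(x))$. So $g$ is continuous on $X$.

On $B_i$ we have $g-u_i=\sum_{j\sim i}(u_j-u_i)\psi_j$. Thus $\mu_g(B_i)=0$ if $\delta_i>3\Delta$. In all cases, Jensen's inequality gives
$$\mu_g(B_i)\lesssim\frac{Q(z_i,\delta_i)}{\sigma(\Gamma_i^*)^2}\iint_{\Gamma_i^*\times\Gamma_i^*}(u(\xi)-u(\eta))^2\,d\sigma\,d\sigma.$$
Fix $\xi\ne\eta$. If $\xi,\eta\in\Gamma_i^*$ and $\delta_i\le3\Delta$, then $\delta_i>d(\xi,\eta)/16$. By (LS) and doubling, the coefficient above is then $\lesssim(d(\xi,\eta)/\delta_i)^\beta k(\xi,\eta)$. There are boundedly many such $i$ in each dyadic range of $\delta_i$. Summing over $i$ gives $\mu_g(D)\lesssim[u]^2$.

Next we check that $g$ vanishes at infinity.

- If $\Delta<\infty$, then $u_i=\bar u=0$ whenever $\delta_i>\Delta$.
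- If $\Delta=\infty$, then $\sigma(\Gamma)=\infty$, as for any doubling measure on an unbounded space. We have $u_i=0$ unless $\Gamma_i$ meets $\operatorname{supp}u$. Along the indices where it does, $z_i\to\infty$ forces $\sigma(\Gamma_i)\asymp\sigma(\Gamma_i^*)\to\infty$, so $u_i\to0$.

The truncations $g_t=\operatorname{sgn}(g)(|g|-t)^+$ therefore have compact support. They lie in $\mathcal F$, by the definition of $\mathcal F$. They converge to $g$ as $t\downarrow0$, and they are $\mathcal E$-Cauchy because $\mathcal E(g_s-g_t)\le\mu_g(\{0<|g|\le s\vee t\})$. So $g\in\mathcal F_e$ and $\mathcal E(g)\lesssim[u]^2$.

When $\Delta<\infty$, constants are traces of functions in $\mathcal C$. Hence every $u\in C_c(\Gamma)$ with $[u]<\infty$ lies in $\check{\mathcal F}_e$, and
$$\check{\mathcal E}(u-\bar u)\lesssim[u]^2. \tag{6}$$

### Conclusion

If $\Delta<\infty$, then $k$ is bounded below by (LS). So for some finite $C_\sigma$,
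$$\|u-\bar u\|_{L^2(\sigma)}\le C_\sigma[u]. \tag{7}$$
Let $u\in\check{\mathcal F}_e$. By (D1) and (i), there are $v_n\in\mathcal C|_\Gamma$ with $v_n\to u$ $\sigma$-a.e. and $[v_n-u]^2\lesssim\check{\mathcal E}(v_n-u)\to0$. By (7), $\bar v_n\to\bar u$. So (6) holds for $u$. Together with (i) and the triangle inequality, this gives
$$\check{\mathcal E}(u)\asymp[u]^2+\check{\mathcal E}(\bar u)\qquad(u\in\check{\mathcal F}_e). \tag{8}$$

The last term is zero if $\Delta=\infty$. It is also zero if $\mathcal E$ is recurrent, since then $1\in\mathcal F_e$ and $\mathcal E(1)=0$. In the remaining case $\mathcal E^{1/2}$ is a norm on $\mathcal F_e$, so $\check{\mathcal E}(1)>0$. Then (7) and (8) give $\check{\mathcal E}(u)\asymp[u]^2+\|u\|_{L^2(\sigma)}^2$, with constants that also involve $\check{\mathcal E}(1)$, $\sigma(\Gamma)$ and $C_\sigma$.

If $u=0$ $\sigma$-a.e., then $\mathcal E(Hu)=0$ by (8). So $Hu$ is constant by Lemma 1(i), and $u=0$ q.e. on $\Gamma$. This is the criterion for $\Gamma$ to be a quasi-support of $\sigma$ [FOT, Theorem 4.6.2].

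Finally, $\{u\in C_c(\Gamma):[u]<\infty\}$ lies in $\check{\mathcal F}_e\cap L^2(\sigma)$ and contains $\mathcal C|_\Gamma$. The latter is a core of the trace form [FOT, Theorem 6.2.1]. ∎

## 4. Estimating the cross energy

The first lemma uses no geometry.

**Lemma 2.** *Let $F$ be closed. Let $f,g,\phi\in\mathcal C$ be nonnegative, with $\phi f=f$ and $\phi g=0$. Put $u=H_Ff$ and $v=H_Fg$. For every nonempty compact $K\subset X\setminus F$,*
$$\operatorname{Cap}(K,X\setminus F)\,\inf_Ku\,\inf_Kv\ \le\ -\mathcal E(u,v)\ \le\ 4\|u\|_{L^2(\mu_\phi)}\|v\|_{L^2(\mu_\phi)}.$$

*Proof.* The function $w=u\wedge v$ vanishes on $F$, so it is orthogonal to $u$ and $v$. Since $u-w=(u-v)^+$ and $v-w=(u-v)^-$,
$$0=\mathcal E(u-w,v-w)=\mathcal E(u,v)+\mathcal E(w).$$
This proves the lower bound if either infimum is zero. Otherwise rescale $f$ and $g$ so that both infima equal $1$. Then $w\ge1$ on $K$, so $\mathcal E(w)\ge\operatorname{Cap}(K,X\setminus F)$.

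The functions $\phi v$ and $(1-\phi)u$ also vanish on $F$. So (D2) and (D4) give
$$\mathcal E(\phi v)=\int v^2d\mu_\phi,\qquad \mathcal E((1-\phi)u)=\int u^2d\mu_\phi,$$
$$-\mathcal E((1-\phi)u,\phi v)=\mathcal E(\phi u,\phi v)=\int uv\,d\mu_\phi+\tfrac12\mathcal E(u,v).$$
In the last step we used $\mathcal E(u,\phi^2v)=0$ and $\mathcal E(v,\phi^2u)=\mathcal E(v,u)$. Thus
$$-\tfrac12\mathcal E(u,v)=\int uv\,d\mu_\phi+\mathcal E((1-\phi)u,\phi v).$$
Apply Cauchy–Schwarz to both terms. ∎

From now on, assume HK($\Psi$) and put $L=200A^2+3b$. The next lemma is the Carleson estimate, proved by the classical iteration (compare [CFMS, DS]).

**Lemma 3.** *Let $\xi\in\Gamma$ and $r\le\Delta$. Let $F$ be closed, with $F\cap B(\xi,Lr)\subset\Gamma$. Let $u=H_Fg$, where $g\ge0$ is bounded Borel and vanishes on $F\cap\{r<d(\xi,\cdot)<2r\}$. Then*
$$u(z)\lesssim u(\xi_r)\qquad\text{whenever }\tfrac43r\le d(\xi,z)\le\tfrac53r.$$

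*Proof.* Let $y\in B(\xi,2r)$. By Lemma 1(ii) with $M=25A$, the values of $u$ on $K(y,t')\cup K(y,t)$ are comparable whenever $t/2\le t'\le t\le r$. So are its values on $K(y,r)\cup K(\xi,r)$. Hence, for a structural constant $\lambda>0$,
$$\sup_{K(y,s)}u\lesssim(r/s)^\lambda u(\xi_r)\qquad(s\le r).$$

Put $N(t)=\sup_{\bar B(z,t)}u$. Let $y\in\bar B(z,t)$ and $t+s\le r/4$. Start $Y$ at $y$, and stop it when it hits $F\cup K(y,s/b)$ or leaves $B(y,s)$. By (H3), with probability at least a fixed $p\in(0,1)$ it stops in $K(y,s/b)$ or in $F\cap B(y,s)$. On the latter set $u=0$. The strong Markov property gives
$$N(t)\le(1-p)N(t+s)+C(r/s)^\lambda u(\xi_r).$$
Choose $q\in(0,1)$ with $q^\lambda>1-p$. Iterate from $t=0$ with steps $s_n=(1-q)q^nr/4$. Since $u$ is bounded,
$$u(z)=N(0)\lesssim\sum_{n\ge0}(1-p)^nq^{-\lambda n}\,u(\xi_r)\lesssim u(\xi_r).\qquad∎$$

Let $\phi$ be the cutoff for $B(\xi,\frac43r)\subset B(\xi,\frac53r)$ given by (H1). Its energy measure is carried by the annulus in Lemma 3. So every $u$ as in that lemma satisfies
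$$\int u^2d\mu_\phi\lesssim Q(\xi,r)\,u(\xi_r)^2. \tag{9}$$
Suppose now that $F$ is as in Lemma 3, and that $f,g\in\mathcal C$ are nonnegative, with $f=0$ off $B(\xi,r)$ and $g=0$ on $B(\xi,2r)$. Then Lemma 2 and (9) give
$$-\mathcal E(H_Ff,H_Fg)\lesssim Q(\xi,r)\,H_Ff(\xi_r)\,H_Fg(\xi_r). \tag{10}$$

## 5. Proof of Theorem B

The implication (c)$\Rightarrow$(a) is trivial.

For (a)$\Rightarrow$(b), let $r<a\Delta/2$. Let $f$ be a test function for the capacity in (b), truncated so that $0\le f\le1$. Then $f\in\mathcal F_e\cap L^2(m)=\mathcal F$. Apply (2) with radius $2r/a$. The last term vanishes, and the left side is $\gtrsim Q(\xi,r)$ by doubling.

Assume (b) from now on, and put $\varepsilon=\min\{c_0,1/(10AL)\}$. Below, "Harnack" means Lemma 1(ii).

### Step 1. The boundary is hit at every scale

**Lemma 4.** *There is $c>0$ such that, for $\xi\in\Gamma$ and $r<\varepsilon\Delta$:*

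*(i) $\mathbb P_x(T_\Gamma<\tau_{B(\xi,Lr)})\ge c$ for $x\in\bar B(\xi,r)$;*

*(ii) $\omega_{\xi_r}(B(\xi,r/2))\gtrsim1$;*

*(iii) $\operatorname{Cap}(K(\xi,r),D)\gtrsim Q(\xi,r)$.*

*Proof.* Put $U=B(\xi,Lr)$, $E=\Gamma\cap\bar B(\xi,r)$, $K=K(\xi,r)$ and $Q=Q(\xi,r)$. The complement of $U$ has nonempty interior, so it is non-polar. Let $(h,\nu_E)$ and $(e,\nu_K)$ be the equilibrium potentials and measures of $E$ and $K$ in $U$.

By (H3), $e\gtrsim1$ on $\bar B(\xi,r)$. By (H1), $\nu_K(K)\lesssim Q$. With Harnack, these give
$$\nu_E(E)\lesssim\int e\,d\nu_E=\mathcal E(e,h)=\int h\,d\nu_K\lesssim Q\,h(\xi_r).$$
For the cutoff $\phi$ in (9), the function $\phi h$ is a test function in (b). By (D3), (D4) and (9),
$$Q\lesssim\mathcal E(\phi h)=\int h^2d\mu_\phi+\nu_E(E)\lesssim Q\big(h(\xi_r)^2+h(\xi_r)\big).$$
So $h(\xi_r)\gtrsim1$. By the strong Markov property and Harnack, $h\ge e\inf_Kh\gtrsim1$ on $\bar B(\xi,r)$. This proves (i).

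For (ii), apply (i) at radius $r/(2L)$, and move the pole from $\xi_{r/(2L)}$ to $\xi_r$ by Harnack.

For (iii), consider the equilibrium potential of $K$ in $D$. It equals $1$ on $K$. Since $B(\xi,ar)$ misses $K$, part (i) shows that it is at most $1-c$ on $K(\xi,ar/L)$. By Lemma 1(i), its energy is $\gtrsim Q$. ∎

### Step 2. Changing the pole

The next lemma takes the place of the classical comparison between harmonic measure and the Green function [CFMS, AH].

**Lemma 5.** *Let $\xi\in\Gamma$ and $r<\varepsilon\Delta$. Let $K'\subset D\setminus B(\xi,Lr)$ be compact, with equilibrium potential $e'$ and measure $\nu'$ in $D$. For Borel $E\subset B(\xi,r)$,*
$$\int\omega_x(E)\,\nu'(dx)\asymp Q(\xi,r)\,e'(\xi_r)\,\omega_{\xi_r}(E).$$

*Proof.* It suffices to test both measures against nonnegative $f\in\mathcal C$ supported in $B(\xi,r)$.

Put $F=\Gamma\cup K'$. Then $e'=H_Fg$ for a nonnegative $g\in\mathcal C$ that equals $1$ on $K'$ and vanishes on $\Gamma\cup B(\xi,2r)$. The function $Hf-H_Ff$ vanishes on $\Gamma$ and equals $Hf$ on $K'$. Also $\mathcal E(Hf,e')=0$. Hence
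$$\int Hf\,d\nu'=\mathcal E(Hf-H_Ff,e')=-\mathcal E(H_Ff,e').$$
The upper bound follows from (10) and $H_Ff\le Hf$.

Let $(e,\nu)$ be the equilibrium potential and measure of $K=K(\xi,r)$ in $D$. Then $Hf\ge e\inf_KHf\gtrsim Hf(\xi_r)\,e$. By Harnack and Lemma 4(iii),
$$\int e\,d\nu'=\int e'\,d\nu\gtrsim Q(\xi,r)\,e'(\xi_r).$$
This gives the lower bound. ∎

Apply the lemma to two such functions $f_1,f_2$. Take for $K'$ closed balls shrinking to a point $x\in D\setminus\bar B(\xi,Lr)$, and divide by $\nu'(K')>0$. By continuity of $Hf_1$ and $Hf_2$,
$$\omega_x(f_1)\,\omega_{\xi_r}(f_2)\asymp\omega_x(f_2)\,\omega_{\xi_r}(f_1).$$
This relation passes to multiples and vague limits of the $\omega_x$, so it holds for $\omega$. (When $\Delta<\infty$, the pole $o$ lies outside $\bar B(\xi,Lr)$ by the choice of $\varepsilon$.) Let $f_2\uparrow\mathbf 1_{B(\xi,r)}$ and use Lemma 4(ii). We obtain
$$\omega(E)\asymp\omega(B(\xi,r))\,\omega_{\xi_r}(E)\qquad(E\subset B(\xi,r),\ r<\varepsilon\Delta). \tag{11}$$
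The same holds with $\omega_x$ in place of $\omega$, for $x\in D\setminus\bar B(\xi,Lr)$.

Suppose $\Delta=\infty$. By Lemma 4(ii) and Harnack, $\omega_x(B_0)>0$ for all $x\in D$. Apply (11) for $\omega_x$ with $E=B_0$ and $r$ large. It shows that the measures $\omega_x/\omega_x(B_0)$ stay bounded on each ball as $x\to\infty$. So subsequential vague limits exist, and they give mass at least $1$ to the closure of $B_0$.

Suppose $\Delta<\infty$. Then we also have
$$\omega_x/\omega_x(\Gamma)\asymp\omega/\omega(\Gamma)\qquad\text{whenever }\delta(x)\ge\Delta/(8A). \tag{12}$$
Indeed, the $\omega_x$ with $\Delta/(8A)\le\delta(x)\le\Delta$ are mutually comparable by Harnack. By the strong Markov property, those with $\delta(x)>\Delta$ are mixtures of those with $\delta(x)=\Delta$.

### Step 3. The measure $\omega$ is admissible

By (11) and Lemma 4(ii), $\omega(B(\xi,r/2))\gtrsim\omega(B(\xi,r))$ for $r<\varepsilon\Delta$. If $\Delta<\infty$, then (12) at $x=\xi_\Delta$, Harnack and Lemma 4(ii) give $\omega(B(\xi,\varepsilon\Delta/4))\gtrsim\omega(\Gamma)$. So $\omega$ is doubling at all scales. Being nonzero, it has support $\Gamma$.

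By doubling, it is enough to prove (LS) when $Lr\le aR$ and $R<\varepsilon\Delta$. Apply Lemma 5 with $K'=K(\xi,R)$ and $E=B(\xi,r)$. By (11), Harnack and Lemma 4(iii),
$$Q(\xi,R)\,\frac{\omega(B(\xi,r))}{\omega(B(\xi,R))}\lesssim\int\omega_x(B(\xi,r))\,\nu'(dx)\lesssim Q(\xi,r)\,e'(\xi_r).$$
That is, $\Theta_\omega(\xi,r)\lesssim e'(\xi_r)\,\Theta_\omega(\xi,R)$.

Let $n$ be the largest integer with $L^nr\le aR$. To reach $K'$ before $\Gamma$, a path from $\xi_r$ must leave each ball $B(\xi,L^jr)$, $1\le j\le n$, without hitting $\Gamma$. Iterating Lemma 4(i), as in [An], gives $e'(\xi_r)\le(1-c)^n\lesssim(r/R)^\beta$ for some $\beta>0$. This proves (c).

### Step 4. The jump measure

Let $\xi\ne\eta$ in $\Gamma$, and put $r=\varepsilon d(\xi,\eta)/2$. Let $f,g\in\mathcal C$ be nonnegative and supported in $B(\xi,r)$ and $B(\eta,r)$ respectively. Then
$$\iint f(x)g(y)\,J(dx,dy)=-\mathcal E(Hf,Hg)\asymp Q(\xi,r)\,Hf(\xi_r)\,Hg(\xi_r).$$
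The equality is (1), and the upper bound is (10). The lower bound is Lemma 2 with $K=K(\xi,r)$, combined with Lemma 4(iii) and Harnack.

By Harnack, $Hg(\xi_r)\asymp Hg(\eta_r)$. So (11) and doubling give
$$\iint f(x)g(y)\,J(dx,dy)\asymp\frac{Q(\xi,r)\,\omega(f)\,\omega(g)}{\omega(B(\xi,r))\,\omega(B(\eta,r))}\asymp\iint f(x)g(y)\,k_\omega(x,y)\,\omega(dx)\,\omega(dy).$$
By regularity, this comparison extends to Borel rectangles in $B(\xi,r)\times B(\eta,r)$, and hence to all Borel subsets of that product. Countably many such products cover $\{(x,y)\in\Gamma^2:x\ne y\}$, and the constants are uniform. This proves the estimate for $J$.

### Step 5. The killing measure

If $\mathcal E$ is recurrent, then $\kappa(\Gamma)=\check{\mathcal E}(1)=0$.

Suppose $\mathcal E$ is transient, and fix $\xi\in\Gamma$. Let $(e,\nu)$ be the equilibrium potential and measure of $\bar B(\xi,3R/2)$ in $X$. By strong locality, $\nu$ is carried by the sphere $\{d(\xi,\cdot)=3R/2\}$. By (H1), $\nu(X)\lesssim Q(\xi,R)$.

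Let $f\in\mathcal C$ be nonnegative and supported in $B(\xi,R)$. Since $e\le1$, with equality on $\operatorname{supp}f$, the jump integrand in (1) for the pair $(f,e)$ is nonnegative. Therefore
$$\kappa(f)\le\check{\mathcal E}(f,e)=\mathcal E(Hf,e)=\int Hf\,d\nu, \tag{13}$$
with equality if $\Gamma\subset B(\xi,R)$.

If $\Delta=\infty$, then (13), Lemma 3 and (11) give
$$\kappa(f)\lesssim Q(\xi,R)\,Hf(\xi_R)\asymp\frac{\omega(f)}{\Theta_\omega(\xi,R)}.$$
By (LS), the right side tends to $0$ as $R\to\infty$. So $\kappa=0$.

If $\Delta<\infty$, take $R=2\Delta$. Then (13) says that $\kappa=\int\omega_x\,\nu(dx)$, and $\delta\ge\Delta$ on the support of $\nu$. By (12), $\kappa\asymp\kappa(\Gamma)\,\omega/\omega(\Gamma)$. Finally, $\kappa(\Gamma)=\check{\mathcal E}(1)$ by (1). ∎

## References

[AH] H. Aikawa and K. Hirata, Doubling conditions for harmonic measure in John domains, *Ann. Inst. Fourier* 58 (2008).

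[An] A. Ancona, On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$, *J. London Math. Soc.* 34 (1986).

[BGK] M. T. Barlow, A. Grigor'yan and T. Kumagai, On the equivalence of parabolic Harnack inequalities and heat kernel estimates, *J. Math. Soc. Japan* 64 (2012).

[CC] S. Cao and Z.-Q. Chen, Boundary trace theorems for symmetric reflected diffusions, arXiv:2410.19201.

[CF] Z.-Q. Chen and M. Fukushima, *Symmetric Markov Processes, Time Change, and Boundary Theory*, Princeton University Press, 2012.

[CFMS] L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, *Indiana Univ. Math. J.* 30 (1981).

[Ch] A. Chen, Boundary Harnack principle on uniform domains, arXiv:2402.03571.

[DS] D. De Silva and O. Savin, A short proof of boundary Harnack inequality, arXiv:1909.00062.

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

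[GHL] A. Grigor'yan, J. Hu and K.-S. Lau, Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces, *J. Math. Soc. Japan* 67 (2015).

[GS] R. Gibara and N. Shanmugalingam, Trace and extension theorems for homogeneous Sobolev and Besov spaces for unbounded uniform domains in metric measure spaces, *Proc. Steklov Inst. Math.* 323 (2023).

[Ha] T. Hara, Boundary Harnack principle for abstract supersolutions on uniform domains, arXiv:2611.01586.

[JW] A. Jonsson and H. Wallin, *Function Spaces on Subsets of $\mathbb R^n$*, Harwood, 1984.

[KM] N. Kajino and M. Murugan, Heat kernel estimates for boundary traces of reflected diffusions on uniform domains, arXiv:2312.08546.

[KT] C. Kenig and T. Toro, Free boundary regularity for harmonic measures and Poisson kernels, *Ann. of Math.* 150 (1999).
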